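# Curvature effects and degenerate mobility: existence and strict separation for a sixth-order Cahn–Hilliard equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sixth-order (Willmore-regularized or functionalized) Cahn–Hilliard equation with the logarithmic potential and the degenerate mobility $1-\varphi^2$, in smooth bounded domains of dimension two or three. A bounded mass source is allowed, and it need not vanish in the pure phases. We prove that a weak solution of finite energy exists exactly as long as the mean value, which obeys a linear ODE, stays in $(-1,1)$. Every weak solution is strictly separated from $\pm1$ outside a compact null set of times, and there it is regular and locally unique. The proof rests on a stationary inequality that bounds the derivative of the potential in $L^\infty$ by an arbitrarily small multiple of the degenerate dissipation, plus a constant. Without a source, and for mobilities vanishing to order at least eight (more than four in the plane), separated data yield a unique global solution that never touches the pure phases.

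**Key words:** sixth-order Cahn–Hilliard equation, Willmore regularization, degenerate mobility, logarithmic potential, mass source, strict separation.

**AMS (MOS) Subject Classification:** 35K35, 35K65, 35K67, 35B65, 35A02.

## 1. Introduction

Mixtures whose interfaces resist bending are modelled by a Cahn–Hilliard equation of sixth order. At fourth order, the standard constitutive laws pair a logarithmic entropy with a mobility that vanishes in the pure phases [3, 12]. At sixth order, these two laws seem to have been analyzed only separately. This paper treats them together.

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a smooth bounded domain with boundary $\Gamma$, and let $Q:=\Omega\times(0,T)$. We consider the system

$$\partial_t\varphi-\operatorname{div}(m(\varphi)\nabla\mu)=u-\sigma\varphi\quad\text{in }Q,\tag{1.1}$$

$$\mu=-\Delta w+(f'(\varphi)+\nu)w,\qquad w=-\Delta\varphi+f(\varphi)\quad\text{in }Q,\tag{1.2}$$

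$$\partial_{\boldsymbol n}\varphi=\partial_{\boldsymbol n}w=m(\varphi)\partial_{\boldsymbol n}\mu=0\ \text{ on }\Gamma\times(0,T),\qquad\varphi(0)=\varphi_0 .\tag{1.3}$$

Here $\varphi$ is the order parameter, $\pm1$ are the pure phases, $u$ is a given source, and $f=F'$. The chemical potential $\mu$ is the first variation of

$$\mathcal E(\varphi):=\frac12\int_\Omega|-\Delta\varphi+f(\varphi)|^2+\nu\int_\Omega\Big(\frac12|\nabla\varphi|^2+F(\varphi)\Big).$$

The case $\nu>0$ is the Willmore regularization [21], and $\nu<0$ is the functionalized energy [17]. Our model choices are

$$F(s)=\tfrac12(1+s)\log(1+s)+\tfrac12(1-s)\log(1-s)-\tfrac\lambda2s^2,\tag{1.4}$$

$$m(s)=(1-s^2)^n,\tag{1.5}$$

the standard exponent being $n=1$.

For the fourth-order equation with degenerate mobility, weak solutions were constructed by Elliott and Garcke [12]; see [6] for a recent extension. Their uniqueness is listed as open in the survey [22]. The existence results with a source that we know of, such as [11], tie the source to the degeneracy of $m$.

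For the sixth-order equation, weak solutions with degenerate mobility and regular potentials were obtained in [8, 10], and nonnegative ones in [7]. The potential (1.4) was treated by Schimperna and Wu [19] for constant mobility and no source. They proved well-posedness, and strict separation for $d\le2$. The system (1.1)–(1.3) was introduced by Colli, Gilardi, Signori and Sprekels [4], who studied its well-posedness and optimal control for $m\equiv1$ and regular potentials. Positive mobilities appear in the Brinkman extension [5]. To our knowledge, existence for (1.4) with a degenerate mobility has been open even without a source. We also know of no separation or uniqueness theorem for this equation with a degenerate mobility when $d\ge2$.

We solve the existence problem for the standard pair (1.4), (1.5) with $n=1$, for every bounded source, under a condition on the mean value that is necessary and sufficient. We show that all weak solutions are separated and regular on an open set of times of full measure, in analogy with Leray's structure theorem [15]. For $n\ge8$ and no source we obtain global well-posedness in three dimensions.

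The starting point is the key estimate of [4]. Write $f(s)=\beta(s)-\lambda s$ with $\beta$ monotone. Testing (1.2) by $\varphi-\overline\varphi$ and using the sign of $\beta''$ gives an $L^1$ bound for $\beta\beta'(\varphi)$, and then a bound for the mean of $\mu$. This happens before any energy estimate, which is how [4] dispenses with mass conservation. The test goes back to [16] at fourth order, and $L^1$ bounds of this kind also appear in [19].

We use this estimate for a different purpose. For the standard pair, $|\beta\beta'|$ exceeds $1/m$ by a logarithmic factor, so the test recovers what the degeneracy loses. The outcome is a bound for $\mu$ in $W^{1,1}(\Omega)$. In three dimensions, this is exactly the endpoint at which (1.2) forces $w$ and $\beta(\varphi)$ to be bounded.

Section 2 contains the assumptions and the results. The stationary estimates are proved in Section 3 and applied to the evolution in Section 4. Section 5 deals with higher degeneracy.

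## 2. Notation, assumptions and results

We put
$$H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad W:=\{v\in H^2(\Omega):\partial_{\boldsymbol n}v=0\text{ on }\Gamma\}.$$
The norms of $H$ and $L^p(\Omega)$ are $\|\cdot\|$ and $\|\cdot\|_p$, and $\overline v$ is the mean value of $v$. Integrals without a domain are over $\Omega$.

Throughout, $\lambda,\sigma\ge0$, $\nu\in\mathbb R$, and

$$F(s)=\int_0^s\beta(r)\,dr-\frac\lambda2s^2,\qquad\beta\in C^\infty(-1,1),\quad\beta(0)=0,\quad\beta'\ge0,\quad s\beta''(s)\ge0,\tag{2.1}$$

$$m\in C^0([-1,1])\cap C^\infty(-1,1),\qquad m>0\ \text{ in }(-1,1).\tag{2.2}$$

These conditions cover (1.4), where $\beta=\operatorname{artanh}$, and the quartic potential, where $\beta(s)=s^3$ and $\lambda=1$. They imply $|\beta|\le\beta'$ and $|F|\le|\beta|+\lambda$. For the first two theorems we also require

$$\lim_{|s|\to1}|\beta(s)|=\infty,\qquad\frac1m\le C_m(1+\beta')\ \text{ in }(-1,1).\tag{2.3}$$

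This holds for (1.4), (1.5) with $n\le1$. It also holds for (1.5) with any $n\ge1$ if $\beta'=1/m$. The data always satisfy

$$\varphi_0\in W,\qquad|\varphi_0|<1\ \text{a.e.},\qquad\beta(\varphi_0)\in H,\qquad u\in L^\infty(Q).\tag{2.4}$$

**Definition 2.1.** A *weak solution* on $[0,T]$ is a pair $(\varphi,\mu)$ of measurable functions with the following properties, where $w:=-\Delta\varphi+f(\varphi)$.

- We have $\varphi\in H^1(0,T;V^*)\cap L^\infty(0,T;W)$, $\varphi(0)=\varphi_0$, $|\varphi|<1$ a.e., and $\beta(\varphi)\in L^\infty(0,T;H)$.
- For a.a. $t$, $\mu(t)\in W^{1,1}(\Omega)$ and $f'(\varphi(t))w(t)\in L^1(\Omega)$.
- The dissipation $\mathcal D:=\int m(\varphi)|\nabla\mu|^2$ belongs to $L^1(0,T)$.
- For a.a. $t$,

$$\langle\partial_t\varphi,v\rangle+\int m(\varphi)\nabla\mu\cdot\nabla v=\int(u-\sigma\varphi)v\qquad\forall v\in V,\tag{2.5}$$

$$\int\mu v=\int w\,\big(-\Delta v+(f'(\varphi)+\nu)v\big)\qquad\forall v\in W.\tag{2.6}$$

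Agmon's inequality and interpolation give

$$\|v\|_\infty\le c\|v\|_{V^*}^{1/6}\|v\|_W^{5/6}\qquad\forall v\in W.\tag{2.7}$$

Hence $\varphi\in C^{1/12}([0,T];C^0(\overline\Omega))$, and the set of *separated times*
$$\mathcal R:=\{t\in[0,T]:\|\varphi(t)\|_\infty<1\}$$
is relatively open. Its complement $\mathcal S$ is the compact set of *contact times*. Taking $v=1$ in (2.5) shows that $\overline\varphi$ equals

$$M(t):=e^{-\sigma t}\,\overline{\varphi_0}+\int_0^te^{-\sigma(t-s)}\,\overline u(s)\,ds .$$

**Theorem 2.2.** *Assume (2.3). A weak solution on $[0,T]$ exists if and only if $|M(t)|<1$ for every $t\in[0,T]$. In that case there is one that satisfies*

$$\mathcal E(\varphi(t))+\int_0^t\mathcal D\le\mathcal E(\varphi_0)+\int_0^t\!\!\int(u-\sigma\varphi)\mu\qquad\forall t\in\mathcal R.\tag{2.8}$$

**Theorem 2.3.** *Assume (2.3).*

*(i) For every weak solution and every $\delta>0$,*

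$$\|\beta(\varphi)\|_\infty+\|w\|_\infty+\|\mu\|_{W^{1,1}(\Omega)}\le\delta\,\mathcal D+C_\delta\qquad\text{a.e. in }(0,T),\tag{2.9}$$

*where $C_\delta$ depends only on $\delta$, $\Omega$, $F$, $m$, $\nu$ and $\max|M|$. In particular, $\mathcal S$ has measure zero. For the potential (1.4), the $\tau$-neighborhood of $\mathcal S$ has measure $o(1/|\log\tau|)$ as $\tau\to0$.*

*(ii) If $u=0$ and $\sigma=0$, there is a weak solution on $[0,\infty)$ satisfying (2.8). Every such solution obeys $\|\varphi(t)\|_\infty\le1-\eta$ for all large $t$, where $\eta>0$ depends on $\varphi_0$ only through its mean.*

The next two results do not require (2.3).

**Theorem 2.4.** *Let $(\varphi,\mu)$ be a weak solution and let $I\subset\mathcal R$ be a compact interval. Then*
$$\varphi\in L^2(I;H^4(\Omega)),\qquad w\in L^2(I;W),\qquad\mu\in L^2(I;V).$$
*If $u\in H^1(0,T;H)$ and $0\notin I$, then*
$$\varphi\in W^{1,\infty}(I;H)\cap L^\infty(I;H^6(\Omega)),\qquad\mu\in L^\infty(I;W),$$
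*so that (1.1)–(1.2) hold a.e. in $\Omega\times I$. Two weak solutions with the same source that agree at a separated time agree up to the next contact time, or up to $T$ if there is none.*

**Theorem 2.5.** *Let $u=0$, $\sigma=0$ and $\|\varphi_0\|_\infty<1$.*

*(i) Let $F$ be logarithmic or quartic. Suppose that $m(s)\le C(1-|s|)^n$, with $n\ge8$ if $d=3$ and $n>4$ if $d=2$. Then for every $T>0$ there is exactly one weak solution on $[0,T]$, and it has no contact times.*

*(ii) Let $d=2$ and let $F$ be logarithmic. For every mobility satisfying (2.2), there is a weak solution on $[0,T]$ whose contact times form a null set.*

**Remark 2.6.** For $n=1$ we do not decide whether positive contact times occur, nor whether uniqueness persists beyond them. For (1.4) and $d=3$, the range $1<n<8$ is not covered.

In that setting, no stationary inequality like (2.9) can hold when $n>3/2$. Take smooth functions equal to $1-\varrho$ near an interior point $x_0$, where $\varrho=\eta+|x-x_0|^2$, and uniformly smooth and separated elsewhere. Near $x_0$ we have $|\nabla\mu|\le c\varrho^{-3/2}|\log\varrho|$. Thus $\mathcal D$ stays bounded as $\eta\to0$, while $\|\beta(\varphi)\|_\infty$ does not.

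We shall use three classical facts.

1. The kernel of $(1-\Delta)^{-1}$ with Neumann conditions satisfies $0\le K(x,y)\le c|x-y|^{-1}$. This follows from the Gaussian bound for the Neumann heat kernel [9, Ch. 3].

2. Hardy's inequality holds:
$$\sup_{x\in\overline\Omega}\int\frac{|v(y)|}{|x-y|}\,dy\le c\|v\|_{W^{1,1}(\Omega)}.\tag{2.10}$$
To see this, extend $v$ to $\mathbb R^d$ and integrate by parts, using $\operatorname{div}(y/|y|)=(d-1)/|y|$.

3. For $\theta\in W$, the formula in [14, Thm. 3.1.1.1] gives $\|\Delta\theta\|^2-\|D^2\theta\|^2\ge-c\int_\Gamma|\nabla\theta|^2$. By the trace inequality, for every $\delta>0$,
$$\|\Delta\theta\|^2-\|D^2\theta\|^2\ge-\delta\|D^2\theta\|^2-c_\delta\|\nabla\theta\|^2.\tag{2.11}$$

The letter $c$ denotes constants that may change from line to line and do not depend on approximation parameters. A subscript indicates a further dependence.

## 3. Stationary estimates

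We approximate the potential by making it more singular. Fix a smooth, convex, nondecreasing function $B$ with $B=0$ on $(-\infty,1]$ and $B(r)\ge r^3$ for $r\ge2$. For $\kappa\in(0,1/2)$, set
$$\beta_\kappa(s):=\beta(s)+\operatorname{sign}(s)\,B\Big(\frac\kappa{1-|s|}\Big).$$
Then $\beta_\kappa$ satisfies (2.1) and equals $\beta$ on $[-1+\kappa,1-\kappa]$. Moreover,

$$|\beta_\kappa|\ge|\beta|,\qquad\beta_\kappa'\ge\beta',\qquad(1-|s|)^{-6}\le c_\kappa\big(1+\beta_\kappa(s)^2\big).\tag{3.1}$$

We write $f_\kappa$ and $\mathcal E_\kappa$ for the corresponding nonlinearity and energy.

**Lemma 3.1.** *Let $\varphi\in W$ with $\|\varphi\|_\infty<1$.*

*(i) With $c$ depending only on $\Omega$, $\lambda$ and $\nu$,*
$$\|\varphi\|_W^2+\int\beta'(\varphi)|\nabla\varphi|^2+\|\beta(\varphi)\|^2\le c\,(\mathcal E(\varphi)+c).$$

*(ii) Let $q\ge6$ if $d=3$, and $q>2$ if $d=2$. If $\|\varphi\|_W+\int(1-|\varphi|)^{-q}\le R$, then $\|\varphi\|_\infty\le1-\eta$ for some $\eta=\eta(\Omega,q,R)>0$.*

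*Proof.* Integration by parts gives
$$\|w+\lambda\varphi\|^2=\|\Delta\varphi\|^2+2\int\beta'(\varphi)|\nabla\varphi|^2+\|\beta(\varphi)\|^2.$$
Since $\|\nabla\varphi\|^2\le|\Omega|^{1/2}\|\Delta\varphi\|$ and $|F|\le|\beta|+\lambda$, the part of $\mathcal E$ containing $\nu$ is bounded in modulus by $c(1+\|w+\lambda\varphi\|)$. This proves (i).

For (ii) we follow Bernis and Friedman [1]. The space $W$ embeds in $C^\alpha(\overline\Omega)$ for some $\alpha$ with $\alpha q\ge d$. If $|\varphi(x_0)|=1-\eta$, then
$$R\ge\int(\eta+cR|x-x_0|^\alpha)^{-q}\,dx.$$
The right-hand side diverges as $\eta\to0$, uniformly in $x_0\in\overline\Omega$. ∎

The next lemma is the core of the paper. It uses only two test functions, so it applies to Galerkin approximations as well.

**Lemma 3.2.** *Assume (2.3) and let $M_*<1$. Let $\varphi\in W$ satisfy $\|\varphi\|_\infty<1$ and $|\overline\varphi|\le M_*$. Let $\mu\in V$ satisfy the identity (2.6) for $v=1$ and $v=\varphi$. Then, for every $\delta>0$,*

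$$\|\mu\|_{W^{1,1}(\Omega)}+\|w\|^2\le\delta\int m(\varphi)|\nabla\mu|^2+c_\delta .\tag{3.2}$$

*The constant depends only on $\delta$, $\Omega$, $F$, $m$, $\nu$ and $M_*$. There is $\kappa_0>0$ such that (3.2) also holds with $\beta_\kappa$ in place of $\beta$, uniformly in $\kappa\le\kappa_0$.*

*Proof.* Set $\gamma:=\beta\beta'$, $g:=(f'+\nu)f$, $z:=\varphi-\overline\varphi$, and
$$X:=\int\big(|\beta''(\varphi)||\nabla\varphi|^2+|\gamma(\varphi)|\big),\qquad Y:=\|\nabla\mu\|_1 .$$

**First estimate.** We take $v=z$ and $v=1$ in (2.6) and integrate by parts:

$$\int\mu z=\|\Delta\varphi\|^2+\int\big(2f'(\varphi)+\nu+\beta''(\varphi)z\big)|\nabla\varphi|^2+\int g(\varphi)z,\tag{3.3}$$

$$\int\mu=\int\beta''(\varphi)|\nabla\varphi|^2+\int g(\varphi).\tag{3.4}$$

Let $\rho:=(1-M_*)/2$. Choose $r\in[1-\rho,1)$ such that $|\beta(s)|\ge2\lambda$ and $\beta'(s)\ge2|\nu-\lambda|$ for $|s|\ge r$. This is possible because $\beta'\ge|\beta|\to\infty$.

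Where $|\varphi|\ge r$, the quantities $z$, $\beta''(\varphi)$ and $g(\varphi)$ have the sign of $\varphi$. There we also have $|z|\ge\rho$ and $\frac14|\gamma(\varphi)|\le|g(\varphi)|\le\frac94|\gamma(\varphi)|$. Where $|\varphi|\le r$, all the nonlinearities are bounded. Since $f'\ge-\lambda$, (3.3) yields
$$\|\Delta\varphi\|^2+\frac\rho4X\le\int\mu z+c\,(1+\|\nabla\varphi\|^2).$$

Now $\|\nabla\varphi\|^2\le c\|\Delta\varphi\|$. The Poincaré inequality in $L^1$ gives $\int\mu z=\int(\mu-\overline\mu)z\le cY$. By (3.4), $|\overline\mu|\le c(1+X)$. Finally, $\beta^2\le|\gamma|$. Altogether,

$$\|\mu\|_{W^{1,1}(\Omega)}+\|w\|^2+X\le c\,(1+Y).\tag{3.5}$$

**Second estimate.** By (2.3), for every $\epsilon>0$,

$$\frac1m\le\epsilon|\gamma|+c_\epsilon\quad\text{in }(-1,1).\tag{3.6}$$

Let $\mathcal D:=\int m(\varphi)|\nabla\mu|^2$. The Cauchy–Schwarz inequality and (3.5) give
$$Y^2\le\mathcal D\int\frac1{m(\varphi)}\le\mathcal D\,(\epsilon X+c_\epsilon)\le\mathcal D\,(c\epsilon Y+c_\epsilon).$$
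Therefore $Y\le c\epsilon\mathcal D+(c_\epsilon\mathcal D)^{1/2}\le2c\epsilon\mathcal D+c_\epsilon$. Inserting this in (3.5) proves (3.2).

For $\kappa\le\kappa_0:=1-r$, we have $\beta_\kappa=\beta$ on $[-r,r]$. By (3.1), the same $r$ is admissible for $\beta_\kappa$, and (3.6) persists. The constants are thus unchanged. ∎

**Lemma 3.3.** *Suppose that $|\beta(s)|\to\infty$ as $|s|\to1$. Let $\varphi\in W$ satisfy $|\varphi|<1$ a.e., $\beta(\varphi)\in H$ and $f'(\varphi)w\in L^1(\Omega)$. If (2.6) holds with $\mu\in W^{1,1}(\Omega)$, then*

$$\|\beta(\varphi)\|_\infty\le\|w\|_\infty+\lambda,\qquad\|w\|_\infty\le c\big(\|\mu\|_{W^{1,1}(\Omega)}+\|w\|\big),\tag{3.7}$$

*with $c=c(\Omega,\lambda,\nu)$. In particular, $\|\varphi\|_\infty<1$.*

*Proof.* We first recall the proof of Kato's inequality in this setting (cf. [2]). Let $h:=\mu-(f'(\varphi)+\nu)w\in L^1(\Omega)$, and let $S_t$ be the Neumann heat semigroup. By (2.6),
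$$\frac{w-S_tw}t=\frac1t\int_0^tS_sh\,ds\longrightarrow h\quad\text{in }L^1(\Omega)\text{ as }t\to0.$$
Positivity of $S_t$ gives $|w|-S_t|w|\le\operatorname{sign}(w)(w-S_tw)$. We multiply by $v/t$, where $0\le v\in W$, integrate, and let $t\to0$. Since $\beta'\ge0$, we obtain
$$\int|w|(-\Delta v)\le\int\operatorname{sign}(w)\,h\,v\le\int\big(|\mu|+|\lambda-\nu||w|\big)v .$$

Choose $v=(1-\Delta)^{-1}\zeta$ with an arbitrary nonnegative $\zeta\in H$. It follows that, for a.a. $x$,
$$|w(x)|\le\int K(x,y)|\mu(y)|\,dy+(1+|\lambda-\nu|)\big((1-\Delta)^{-1}|w|\big)(x).$$
The first term is controlled by (2.10), and the second by the embedding $W\subset L^\infty(\Omega)$. This gives the bound for $w$.

Next, let $s\in(0,1)$ satisfy $\beta(s)>\|w\|_\infty+\lambda$. Testing $-\Delta\varphi+\beta(\varphi)=w+\lambda\varphi$ by $(\varphi-s)^+$ gives
$$\|\nabla(\varphi-s)^+\|^2+\int\big(\beta(\varphi)-w-\lambda\varphi\big)(\varphi-s)^+=0.$$
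Hence $\varphi\le s$. The lower bound is obtained in the same way, and (3.7) follows. ∎

## 4. The evolution problem

### 4.1. Existence

**Proposition 4.1.** *Let $\psi\in W$ with $\|\psi\|_\infty<1$. Suppose that one of the following holds:*

*(a) $u=0$ and $\sigma=0$;*

*(b) (2.3) holds, the function $M$ associated with the datum $\psi$ satisfies $|M|\le M_*<1$, and $\kappa\le\kappa_0$.*

*Then the problem with $\beta_\kappa$ in place of $\beta$ and initial datum $\psi$ has a weak solution without contact times. It satisfies (2.8), written with $\mathcal E_\kappa$ and $\psi$, and*

$$\mathcal E_\kappa(\varphi(t))+\frac12\int_0^t\mathcal D\le\mathcal E_\kappa(\psi)+ct\qquad\forall t\in[0,T].\tag{4.1}$$

*Here $c$ is independent of $\kappa$, and $c=0$ in case (a).*

*Proof.* Let $V_N\subset W$ be spanned by the first $N$ Neumann eigenfunctions, and let $P_N$ be the orthogonal projection of $H$ onto $V_N$. Note that $1\in V_N$. Since $P_N\psi\to\psi$ in $W$, we have $\|P_N\psi\|_\infty<1$ for large $N$, and $\mathcal E_\kappa(P_N\psi)\to\mathcal E_\kappa(\psi)$.

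We seek $V_N$-valued functions $\varphi_N,\mu_N$ that satisfy (2.5)–(2.6), written with $f_\kappa$, for all $v\in V_N$, and $\varphi_N(0)=P_N\psi$. Eliminating $\mu_N$ leaves an ODE on the open set $\{v\in V_N:\|v\|_\infty<1\}$. Its right-hand side is measurable in time and locally Lipschitz in the unknown, so it has a maximal solution. Testing by $1$ gives $\overline{\varphi_N}=M$.

**First a priori estimate.** We test (2.5) by $\mu_N$ and (2.6) by $\partial_t\varphi_N$, which gives
$$\frac d{dt}\mathcal E_\kappa(\varphi_N)+\mathcal D_N=\int(u-\sigma\varphi_N)\mu_N,\qquad\mathcal D_N:=\int m(\varphi_N)|\nabla\mu_N|^2 .$$
In case (a) the right-hand side vanishes. In case (b), Lemma 3.2 bounds it by
$$\big(\|u\|_{L^\infty(Q)}+\sigma\big)\|\mu_N\|_1\le\tfrac12\mathcal D_N+c.$$
This is the discrete form of (4.1).

**Second a priori estimate.** By Lemma 3.1 and (3.1), $\|\varphi_N(t)\|_W\le c_\kappa$ and $\|\varphi_N(t)\|_\infty\le1-\eta_\kappa$ for some $\eta_\kappa>0$. Hence the discrete solution is global, and $m(\varphi_N)$ is bounded away from zero uniformly in $N$.

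Thus $\nabla\mu_N$ is bounded in $L^2(Q)$. Taking $v=1$ in (2.6) bounds $\overline{\mu_N}$, so $\mu_N$ is bounded in $L^2(0,T;V)$. Since $P_N$ is a contraction in $V$, (2.5) bounds $\partial_t\varphi_N$ in $L^2(0,T;V^*)$.

**Conclusion.** By [20, Sect. 8, Cor. 4], a subsequence of $\varphi_N$ converges uniformly in $\overline Q$ and strongly in $C^0([0,T];V)$. It also converges weakly star in $L^\infty(0,T;W)$, and $\mu_N$ converges weakly in $L^2(0,T;V)$. All functions of $\varphi_N$ that occur in the equations converge uniformly. We may therefore pass to the limit for $v\in\bigcup_NV_N$, which is dense in $V$ and in $W$. The two inequalities follow by weak lower semicontinuity. ∎

The next lemma removes the approximation. We let the mobility vary too, for use in Section 5.

**Lemma 4.2.** *Let $(\varphi_j,\mu_j)$ be weak solutions without contact times, with source $u$, nonlinearities $\beta_j$ and mobilities $m_j\le m$. Assume the following.*

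- *On each compact subset of $(-1,1)$, $\beta_j=\beta$ for large $j$ and $m_j\to m$ uniformly.*
- *$\varphi_j(0)\to\varphi_0$ in $W$.*
- *The energies are bounded uniformly in $t$ and $j$, and the dissipations are bounded in $L^1(0,T)$.*

*Then a subsequence of $\varphi_j$ converges uniformly to some $\varphi$. If the set $\mathcal R$ of separated times of $\varphi$ has full measure, then $\varphi$ is the first component of a weak solution $(\varphi,\mu)$. Along a further subsequence, $\mu_j\rightharpoonup\mu$ in $L^2(I;V)$ for every compact interval $I\subset\mathcal R$.*

*Proof.* By Lemma 3.1 and (2.5), $\varphi_j$ is bounded in $H^1(0,T;V^*)\cap L^\infty(0,T;W)$, and $\beta_j(\varphi_j)$ is bounded in $L^\infty(0,T;H)$. A subsequence converges uniformly, and the limit $\varphi$ belongs to the first of these spaces.

On a compact interval $I\subset\mathcal R$, the $\varphi_j$ are uniformly separated for large $j$. As in the previous proof, $\mu_j$ is then bounded in $L^2(I;V)$, and we can pass to the limit in (2.5)–(2.6) on $I$. A diagonal argument defines $\mu$ on $\mathcal R$.

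The bounds for $\|\beta(\varphi(t))\|$ and $\int_{\mathcal R}\mathcal D$ follow by lower semicontinuity and exhaustion of $\mathcal R$. Since $\mathcal R$ has full measure, all the requirements of Definition 2.1 are met. ∎

*Proof of Theorem 2.2.* Let $\varphi$ be a weak solution, and set $|\beta(\pm1)|=\infty$. By continuity of $\varphi$ and Fatou's lemma, $\beta(\varphi(t))\in H$ for every $t$. Hence $|\varphi(t)|<1$ a.e. in $\Omega$, and $|M(t)|<1$.

Conversely, assume $\max|M|<1$ and set $\psi_\kappa:=(1-\kappa)\varphi_0$. Since $\|\psi_\kappa\|_\infty\le1-\kappa$ and $|\beta(\psi_\kappa)|\le|\beta(\varphi_0)|$, dominated convergence gives
$$\mathcal E_\kappa(\psi_\kappa)=\mathcal E(\psi_\kappa)\to\mathcal E(\varphi_0).$$
For small $\kappa$, case (b) of Proposition 4.1 applies with a fixed $M_*$. It provides solutions $(\varphi_\kappa,\mu_\kappa)$ whose energies and integrated dissipations are bounded.

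Lemmas 3.2 and 3.3, applied to $\beta_\kappa$, yield

$$\|\beta(\varphi_\kappa)\|_\infty+\|\mu_\kappa\|_{W^{1,1}(\Omega)}\le\delta\,\mathcal D_\kappa+c_\delta\qquad\text{a.e. in }(0,T).\tag{4.2}$$

Let $\varphi$ be the uniform limit given by Lemma 4.2. By (4.2) and Fatou's lemma, $\liminf_\kappa\|\beta(\varphi_\kappa(t))\|_\infty<\infty$ for a.a. $t$. Each such $t$ belongs to $\mathcal R$. Thus $\mathcal R$ has full measure, and Lemma 4.2 produces a weak solution.

It remains to prove (2.8). For $t\in\mathcal R$, its left-hand side is lower semicontinuous along the sequence. The source term converges on compact subintervals of $\mathcal R$. For every measurable $A\subset(0,T)$, (4.2) gives
$$\int_A\|\mu_\kappa\|_1\,dt\le c\delta+c_\delta|A|.$$
So the remaining times contribute an arbitrarily small amount, uniformly in $\kappa$, and (2.8) follows. ∎

### 4.2. Separation

*Proof of Theorem 2.3.* (i) For a.a. $t$, Lemma 3.3 applies and shows that $t\in\mathcal R$. If also $\mathcal D(t)<\infty$, then $\mu(t)\in V$, and Lemma 3.2 applies with $M_*=\max|M|<1$. The two lemmas together give (2.9). In particular, $\|\beta(\varphi)\|_\infty\in L^1(0,T)$.

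Let $F$ be logarithmic, and let $\mathcal S_\tau$ be the $\tau$-neighborhood of $\mathcal S$ in $[0,T]$. Hölder continuity in time gives $1-\|\varphi(t)\|_\infty\le c\tau^{1/12}$ on $\mathcal S_\tau$. Since $|\beta(s)|\ge\frac12|\log(1-|s|)|$, we obtain, for small $\tau$,
$$|\mathcal S_\tau|\Big(\frac1{24}|\log\tau|-c\Big)\le\int_{\mathcal S_\tau}\|\beta(\varphi)\|_\infty\,dt .$$
The right-hand side tends to zero, because $\mathcal S_\tau$ decreases to a null set.

(ii) A diagonal argument in the construction above gives a solution on $[0,\infty)$ satisfying (2.8). For any such solution, Lemma 3.1 and (2.8) show that $\varphi\in L^\infty(0,\infty;W)$ and $\mathcal D\in L^1(0,\infty)$.

For large $t$ there is $t'\in(t,t+1)$ at which (2.9) holds and $\mathcal D(t')\le1$. Hence $\|\varphi(t')\|_\infty\le1-2\eta$, with $\eta$ as in the statement. By (2.5) and (2.7),
$$\|\varphi(t)-\varphi(t')\|_\infty\le c\Big(\int_t^{t+1}\mathcal D\Big)^{1/12},$$
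which is less than $\eta$ for large $t$. ∎

### 4.3. Regularity and uniqueness

*Proof of Theorem 2.4.* In this proof, constants may depend on the solutions and on $I=[a,b]$.

**Spatial regularity.** On $I$, the mobility is bounded away from zero and the nonlinearities are smooth on the range of $\varphi$. Thus $\mu\in L^2(I;V)$, its mean being controlled by (2.6) with $v=1$. Elliptic regularity in (2.6) gives $w\in L^2(I;W)$.

Since $f(\varphi)\in L^\infty(I;W)$, we deduce that $\Delta\varphi\in L^2(I;W)$ and $\varphi\in L^2(I;H^4(\Omega))$. With $g=(f'+\nu)f$, we can therefore write

$$\mu=\Delta^2\varphi+N(\varphi),\qquad N(\varphi):=-(2f'(\varphi)+\nu)\Delta\varphi-f''(\varphi)|\nabla\varphi|^2+g(\varphi).\tag{4.3}$$

**Continuous dependence.** Let $(\varphi_i,\mu_i)$, $i=1,2$, be solutions with sources $u_i$, both separated on $I$. Set $v:=\varphi_1-\varphi_2$ and $m_i:=m(\varphi_i)$. We test the difference of the equations (2.5) by $v$ and use (4.3):

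$$\begin{aligned}\frac12\frac d{dt}\|v\|^2+\sigma\|v\|^2={}&-\int\nabla\Delta v\cdot\nabla\operatorname{div}(m_1\nabla v)+\int\big(N(\varphi_1)-N(\varphi_2)\big)\operatorname{div}(m_1\nabla v)\\&-\int(m_1-m_2)\nabla\mu_2\cdot\nabla v+\int(u_1-u_2)v .\end{aligned}$$

Since $m_1$ is bounded in $L^\infty(I;H^2(\Omega))$,
$$\|\nabla\operatorname{div}(m_1\nabla v)-m_1\nabla\Delta v\|\le c\|\nabla m_1\|_6\|D^2v\|_3+c\|D^2m_1\|\|\nabla v\|_\infty\le c\|v\|_{W^{2,4}(\Omega)}.$$
The embeddings of $W$ in $L^\infty(\Omega)$ and $W^{1,4}(\Omega)$ give $\|N(\varphi_1)-N(\varphi_2)\|\le c\|v\|_W$. So the second integral is at most $c\|v\|_W^2$. By interpolation, the third is at most
$$c\|\nabla\mu_2\|\,\|v\|_W\|v\|_V\le c\|\nabla\mu_2\|\,\|v\|_{H^3(\Omega)}\|v\|.$$

Finally, $\|v\|_{H^3(\Omega)}\le c(\|\nabla\Delta v\|+\|v\|)$, and $H^3(\Omega)$ embeds compactly in $W^{2,4}(\Omega)$. The Ehrling and Young inequalities therefore yield, for some $c_0>0$,

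$$\frac d{dt}\|v\|^2+c_0\|v\|_{H^3(\Omega)}^2\le c\,(1+\|\nabla\mu_2\|^2)\|v\|^2+\|u_1-u_2\|^2.\tag{4.4}$$

If two solutions with the same source agree at a separated time, both remain separated for a while by continuity. Gronwall's lemma shows that they agree there. Continuation proves the uniqueness claim.

**Time regularity.** Assume $u\in H^1(0,T;H)$. We apply (4.4) to $v=\varphi(\cdot+h)-\varphi$ on $[a,b-h]$ and multiply by $(t-a)^2$. The extra term produced by the weight satisfies
$$2(t-a)\|v\|^2\le c_0(t-a)^2\|v\|_{H^3(\Omega)}^2+c\|v\|_{V^*}^2.$$
Gronwall's lemma gives
$$(t-a)^2\|v(t)\|^2\le ch^2\big(\|\partial_t\varphi\|_{L^2(I;V^*)}^2+\|\partial_tu\|_{L^2(I;H)}^2\big).$$
If $0\notin I$, we may first enlarge $I$ to the left within $\mathcal R$. Hence $\partial_t\varphi\in L^\infty(I;H)$.

Now (2.5) is a uniformly elliptic Neumann problem for $\mu$, with right-hand side bounded in $H$ and coefficient bounded in $W^{1,6}(\Omega)\subset C^{1/2}(\overline\Omega)$. Thus $\mu$ is bounded in $W^{1,6}(\Omega)$, and then in $W$. Since $H^2(\Omega)$ and $H^4(\Omega)$ are algebras, repeated use of elliptic regularity in (1.2) bounds $w$ in $H^4(\Omega)$ and $\varphi$ in $H^6(\Omega)$. ∎

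## 5. Higher degeneracy

In this section $u=0$ and $\sigma=0$. We use the entropy of [1, 12], defined by $G''=1/m$ and $G(0)=G'(0)=0$. The main task is to control the singular terms in its balance on a possibly nonconvex domain. For this we use the substitution $\theta=\arcsin\varphi$ (cf. [18]) and an identity of the kind known for the Fisher information [13].

**Lemma 5.1.** *Let $F$ be logarithmic or quartic, and let $(\varphi,\mu)$ be a weak solution without contact times whose energy is at most $E_0$. Then*

$$\int G(\varphi(t))+\frac12\int_0^t\|\nabla\beta(\varphi)\|^2\le\int G(\varphi_0)+ct,\tag{5.1}$$

*where $c$ depends only on $\Omega$, $\lambda$, $\nu$ and $E_0$.*

*Proof.* Testing (2.5) by $G'(\varphi)$ gives $\frac d{dt}\int G(\varphi)=\int\mu\,\Delta\varphi$. By (4.3),
$$-\int\mu\,\Delta\varphi=\|\nabla\Delta\varphi\|^2+(\nu-2\lambda)\|\Delta\varphi\|^2+\int g'(\varphi)|\nabla\varphi|^2+J,$$
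where
$$J:=\int\big(2\beta'(\varphi)|\Delta\varphi|^2+\beta''(\varphi)|\nabla\varphi|^2\Delta\varphi\big).$$
For both potentials, $g'=\beta''f+(f'+\nu)f'\ge\frac12(\beta')^2-c$. By Lemma 3.1(i), it suffices to show that $J\ge-c$. In the quartic case this follows from $|J|\le c\|\Delta\varphi\|^2+c\|\nabla\varphi\|_4^2\|\Delta\varphi\|$.

In the logarithmic case, put
$$\varphi=\sin\theta,\qquad p:=\tan\theta,\qquad A:=D^2\theta+p\,\nabla\theta\otimes\nabla\theta.$$
Then $\|\nabla\theta\|^2=\int\beta'(\varphi)|\nabla\varphi|^2\le c$. Since $\Delta\varphi=\cos\theta\,(\Delta\theta-p|\nabla\theta|^2)$, we find
$$\frac J2=\int\big(\Delta\theta-p|\nabla\theta|^2\big)\Delta\theta .$$
The field $p|\nabla\theta|^2\nabla\theta$ has zero normal trace, so

$$\int\Big((1+p^2)|\nabla\theta|^4+2p\,D^2\theta\,\nabla\theta\cdot\nabla\theta+p|\nabla\theta|^2\Delta\theta\Big)=0.\tag{5.2}$$

Adding (5.2) to the formula for $J/2$ gives

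$$\frac J2=\|A\|^2+\|\nabla\theta\|_4^4+\|\Delta\theta\|^2-\|D^2\theta\|^2.\tag{5.3}$$

In terms of $A$, identity (5.2) reads
$$2\int p^2|\nabla\theta|^4=\|\nabla\theta\|_4^4+\int p\,\big(2A\nabla\theta\cdot\nabla\theta+|\nabla\theta|^2\operatorname{tr}A\big).$$
By Young's inequality, $\int p^2|\nabla\theta|^4$ is bounded by $c(\|A\|^2+\|\nabla\theta\|_4^4)$. Hence so is $\|D^2\theta\|^2$. Using (2.11) in (5.3) with a small $\delta$, we conclude that $J\ge-c\|\nabla\theta\|^2\ge-c$. ∎

*Proof of Theorem 2.5.* (i) The assumption on $m$ implies $(1-|s|)^{2-n}\le c(1+G(s))$. Consider any solution without contact times on an interval $[0,T']\subset[0,T]$, with energy at most $\mathcal E(\varphi_0)$. By (5.1) and Lemma 3.1 with $q=n-2$, it satisfies $\|\varphi(t)\|_\infty\le1-\eta$. Here $\eta>0$ depends on $T$ and the data, but not on $T'$.

Choose $\kappa<\eta$ with $\|\varphi_0\|_\infty<1-\kappa$, and let $\varphi_\kappa$ be given by Proposition 4.1(a) with $\psi=\varphi_0$. As long as $\|\varphi_\kappa\|_\infty\le1-\kappa$, it solves the original problem with energy at most $\mathcal E(\varphi_0)$. During that time it therefore obeys the stricter bound $1-\eta$.

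By continuity, this persists up to $T$. So $\varphi_\kappa$ solves the original problem on $[0,T]$ and has no contact times. Uniqueness follows from Theorem 2.4.

(ii) As in [1], we approximate $m$ by more degenerate mobilities,
$$m_j(s):=m(s)\,\frac{(1-s^2)^8}{(1-s^2)^8+1/j}.$$
Part (i) provides solutions $\varphi_j$ without contact times, and they satisfy (4.1) with $c=0$. Their initial entropies are bounded because $\|\varphi_0\|_\infty<1$. By (5.1) and Lemma 3.1(i), $\beta(\varphi_j)$ is bounded in $L^2(0,T;V)$.

Let $\varphi$ be the uniform limit given by Lemma 4.2. By Fatou's lemma, for a.a. $t$ a subsequence of $\beta(\varphi_j(t))$ is bounded in $V$. We now argue as in the two-dimensional results of [16, 19]. Trudinger's inequality states that $\int e^{6|v|}$ is bounded on bounded subsets of $V$ when $d=2$. Along that subsequence, therefore,
$$\int(1-|\varphi_j(t)|)^{-3}\le\int e^{6|\beta(\varphi_j(t))|}\le c_t .$$
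Lemma 3.1(ii) gives $\|\varphi(t)\|_\infty<1$. Thus $\mathcal R$ has full measure, and Lemma 4.2 completes the proof. ∎
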